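\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Fz}{\dot F^0_{\infty,\infty}}
\newcommand{\Hm}{\dot H^{-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ay}{\langle y\rangle}
\newcommand{\la}{\lessapprox}

\begin{document}
\title{On the blow-up criterion for the planar Ideal MHD equations:\\
the current matters only at the magnetic null points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
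We prove that a smooth solution of the planar Ideal MHD equations can be continued as long as its vorticity belongs to $L^1_t\Fz$ and its current is integrable in time at the zeros of the magnetic field. Nothing is assumed about the current elsewhere. In particular, the vorticity alone controls blow-up when the gradient of the initial magnetic field vanishes at every zero of that field.
\end{abstract}

\section{Introduction}

We study the Ideal MHD equations
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&u_t+u\cdot\na u=b\cdot\na b-\na\pi,\\
&b_t+u\cdot\na b=b\cdot\na u,\\
&\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{aligned}\right.
\end{equation}
for a velocity $u$, a magnetic field $b$ and a total pressure $\pi$ on $\R^d$. The vorticity is $\omega=\curl u$ and the current is $j=\curl b$.

Caflisch, Klapper and Steele \cite{CKS} proved the analogue of the Beale--Kato--Majda criterion \cite{BKM} for \eqref{mhd}: a smooth solution persists while $\omega$ and $j$ both lie in $L^1_tL^\infty$. Chen, Miao and Zhang \cite{CMZ} constructed local solutions in $F^s_{p,q}$ for $s>1+d/p$ and $1<p,q<\infty$. They showed that these solutions break down at a finite time $T$ exactly when
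\begin{equation}\label{old}
\int_0^T\big(\|\omega\|_{\Fz}+\|j\|_{\Fz}\big)\,dt=\infty .
\end{equation}
A frequency-localized refinement is given in \cite{CCM}. Continuous dependence and endpoint indices were treated by Guo and Li \cite{GL} and by Zhang and Yan \cite{ZY}. The criterion in \cite{ZY} still involves the current on the whole space.

It is an old question whether $j$ can be removed from \eqref{old}, as it can in the presence of viscosity and resistivity; see \cite[Remark 1.3]{CMZ2}. Cobb and Fanelli \cite{CF} obtained a criterion in terms of the velocity only, but it asks for $\na^2u\in L^1_tL^\infty$. They also obtained one in terms of $\omega+j\in L^1_tB^0_{\infty,1}$. In the three-dimensional singular solution of Dai and Yang \cite{DY}, neither $\omega$ nor $j$ is in $L^1_tL^\infty$.

The obstacle is the term of the form $\na u\,\na b$ in the equation for $j$. When a derivative falls on $\na u$, the coefficient is $\|\na b\|_\infty$. A bound on the vorticity only gives $\|\na b\|_\infty\le C_\varepsilon N^\varepsilon$, where $N$ is a higher norm of the solution. This is too weak for Gronwall's lemma.

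Our aim is to show that in the plane this obstacle is confined to the zeros of $b$. We use two estimates. The first bounds all derivatives along the field lines through a triangular system of energy inequalities. Together with a one-dimensional wave estimate on each field line, it controls the solution at scales smaller than $|b|$. The second is a weighted relative energy inequality near a zero of $b$. In it every nonlinear term is controlled by the vorticity, and the magnetic field enters the growth rate only through its affine part.

The wave form of \eqref{mhd} in Lagrangian coordinates is classical, and was recently used at low regularity by Zhang \cite{Zh} and Giardi \cite{Gi}. Regularity along a transported vector field goes back to Chemin \cite{Ch} and was used for planar MHD by Hmidi \cite{Hm}. Our second estimate is of Campanato type \cite{Ca}. Current sheets at planar null points were studied in \cite{Kl,CoM}.

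From now on $d=2$. We set $\cZ(t)=\{x:b(t,x)=0\}$ and
\[
J(t)=\sup_{x\in\cZ(t)}\ \min\Big\{|j(t,x)|,\ \sup_{k\in\Z}|\Delta_kj(t,x)|\Big\},
\]
with $J=0$ if $\cZ(t)$ is empty. The set $\cZ(t)$ is carried by the fluid, so $J$ is lower semicontinuous. Our result is the following.

\begin{Theorem}\label{main}
Let $\bar b\in\R^2$ be a constant vector, possibly zero. Let $u_0$ and $b_0-\bar b$ be divergence-free fields in $H^\infty(\R^2)=\bigcap_sH^s(\R^2)$. Let $(u,b)$ be the smooth solution of \eqref{mhd} on $[0,T)$, where $T<\infty$.

{\bf (i) Blow-up criterion.} The solution blows up at $T$ if and only if
\begin{equation}\label{new}
\int_0^T\big(\|\omega(t)\|_{\Fz}+J(t)\big)\,dt=\infty .
\end{equation}

{\bf (ii) Vorticity criterion.} Suppose that $\na b_0=0$ at every zero of $b_0$, for instance that $b_0$ has no zeros. Then the solution blows up at $T$ if and only if
\[
\int_0^T\|\omega(t)\|_{\Fz}\,dt=\infty .
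\]
\end{Theorem}

\begin{Remark}
Since $J\le\|j\|_{\Fz}$, the theorem contains \eqref{old} for smooth planar data. It replaces the supremum over $\R^2$ in $\|j\|_{\Fz}$ by a supremum over $\cZ(t)$. If $b_0$ has finitely many zeros, the current has to be controlled along finitely many particle paths only.
\end{Remark}

\begin{Remark}
Let $X$ be the flow of $u$. By \eqref{null} below,
$J(t)\le C\sup_{a\in\cZ(0)}|\na X(t,a)|^2$.
Hence the solution persists if
\[
\int_0^T\|\omega\|_{\Fz}\,dt+\sup_{a\in\cZ(0)}\int_0^T|\na u(t,X(t,a))|\,dt<\infty .
\]
This condition involves the velocity alone, and is weaker than $\na^2u\in L^1_tL^\infty$.
\end{Remark}

\begin{Remark}
The fields allowed in (ii) are dense among divergence-free $L^2$ fields. Indeed, the critical values of $\psi\in C_c^\infty$ form a compact null set. If $f$ is smooth, $0\le f'\le1$, and $f'$ vanishes near that set, then $b_0=f'(\psi)\na^\perp\psi$ satisfies the hypothesis of (ii). These fields tend to $\na^\perp\psi$ in $L^2$ as $f'\to1$ off the critical values.
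\end{Remark}

\begin{Remark}
One would like (ii) to hold for all data. We do not prove this: it remains possible that a singularity with $\omega\in L^1_t\Fz$ forms when $b_0$ has a zero at which $\na b_0\ne0$. We also make no claim for $d\ge3$, or for data of the low regularity $s>1+2/p$ allowed in \cite{CMZ}.
\end{Remark}

\noindent{\bf Notation:} We write $z=(u,b)$, $D_t=\pa_t+u\cdot\na$, $\pa_b=b\cdot\na$ and
\[
\{f,g\}=\pa_1f\,\pa_2g-\pa_2f\,\pa_1g,\qquad
\|f\|_{(m)}=\sum_{l=0}^m\|\pa_b^lf\|_2,
\]
where $\|\cdot\|_r$ is the $L^r$ norm. The H\"older seminorm of order $\theta$ on a set $U$ is $[f]_{\theta,U}$, and $D(x,r)$ is a disc. We use the convention $(\na u)_{ik}=\pa_ku_i$.

\section{Preliminaries}

Fix a radial function $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin. Let $S_k$ be the Fourier multiplier with symbol $\chi(2^{-k}\cdot)$, and set
\[
\Delta_k=S_{k+1}-S_k,\qquad \|f\|_{\Fz}=\big\|\sup_{k\in\Z}|\Delta_kf|\big\|_\infty .
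\]
The operator $S_k$ fixes affine functions and $\Delta_k$ annihilates them. We use three standard lemmas.

\begin{Lemma}[Bernstein; see \cite{BCD}]\label{bern}
For $1\le r\le\infty$ and $n\ge0$,
\[
\|\na^nS_kf\|_\infty+\|\na^n\Delta_kf\|_\infty\le C2^{k(n+2/r)}\|f\|_r .
\]
If $u\in H^1$ is divergence free, then
$\|\Delta_k\na^nu\|_\infty\le C2^{k(n-1)}\|\curl u\|_{\Fz}$.
\end{Lemma}

\begin{Lemma}[Coifman--Meyer \cite{CM,GT}]\label{cm}
Let $\sigma$ be smooth on $\R^2\setminus\{0\}$ and homogeneous of degree zero. For $F,G\in C_c^\infty(\R)$ put
\[
T_\sigma(F,G)(s)=(2\pi)^{-2}\iint e^{is(\xi+\eta)}\sigma(\xi,\eta)\hat F(\xi)\hat G(\eta)\,d\xi\,d\eta .
\]
Then $\|T_\sigma(F,G)\|_2\le C\min\{\|F\|_2\|G\|_\infty,\ \|F\|_\infty\|G\|_2\}$.
\end{Lemma}

\begin{Lemma}[Landau--Kolmogorov]\label{lk}
For $m\ge2$ and $g\in C^m([-1,1])$,
\[
\|g'\|_\infty\le C_m\big(\|g\|_\infty+\|g\|_\infty^{1-1/m}\|g^{(m)}\|_\infty^{1/m}\big).
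\]
\end{Lemma}

The usual energy method gives a unique local solution with $u,b-\bar b\in C_tH^\infty$. It conserves $\|u\|_2^2+\|b-\bar b\|_2^2$ and continues as long as $\na z$ is bounded. The constant $\bar b$ only adds a skew-symmetric term with constant coefficients.

The induction equation says that $D_t$ and $\pa_b$ commute. Taking the divergence and the curl of \eqref{mhd} gives
\begin{gather}
\Delta\pi=2\{u_1,u_2\}-2\{b_1,b_2\},\label{press}\\
D_t\omega=\pa_bj,\qquad D_tj=\pa_b\omega+Q,\label{vort}
\end{gather}
where
\[
Q=2\pa_1b_1(\pa_1u_2+\pa_2u_1)-2\pa_1u_1(\pa_1b_2+\pa_2b_1).
\]
The expression for $Q$ is the same in every positively oriented orthonormal frame.

Let $X(t,a)$ be the flow of $u$ and $\Phi_s$ the flow of $b_0$. Both preserve area, and
\begin{equation}\label{cauchy}
b(t,X(t,a))=\na X(t,a)\,b_0(a).
\end{equation}
Thus $\cZ(t)=X(t,\cZ(0))$. Differentiating \eqref{cauchy} at a zero of $b_0$ gives
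\begin{equation}\label{null}
\na b(t,X(t,a))=\na X(t,a)\,\na b_0(a)\,\na X(t,a)^{-1},\qquad a\in\cZ(0).
\end{equation}
Finally, put $Y(t,s,a)=X(t,\Phi_s(a))$. By \eqref{cauchy},
\begin{equation}\label{lift}
\pa_t(f\circ Y)=(D_tf)\circ Y,\qquad \pa_s(f\circ Y)=(\pa_bf)\circ Y .
\end{equation}
In particular, the flow of the field $b(t)$ is $X(t)\circ\Phi_s\circ X(t)^{-1}$.

\section{The proof of Theorem \ref{main}}

Under the hypothesis of (ii), formula \eqref{null} gives $J=0$, so (ii) follows from (i). The integral in \eqref{new} is finite if the solution extends past $T$. It remains to prove the converse. We put $\Omega=\|\omega\|_{\Fz}$ and assume that $\Omega+J\in L^1(0,T)$.

Let $\gamma=1/80$. For $t_1<T$ define
\[
N=2+\sup_{t\le t_1}\ \sup_{k\ge0}2^{k\gamma}\|\Delta_k\na z(t)\|_\infty,\qquad
M=\exp\int_0^{t_1}\|\na u\|_\infty\,dt .
\]
Low frequencies are controlled by the energy, so $\|\na z\|_{C^\gamma}\le CN$ on $[0,t_1]$. It suffices to bound $N$ independently of $t_1$.

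Unless stated otherwise, $0\le t\le t_1$ below. Constants may depend on the solution and on $T$, but not on $t_1$, on $t$, or on the points and scales considered. We write
\[
f\la g\quad\text{if for every $\varepsilon>0$ there is $C_\varepsilon$ such that } f\le C_\varepsilon N^\varepsilon g .
\]
The proof has seven steps.

\medskip
{\bf Step 1.} Lipschitz bounds with a small loss.
\smallskip

Splitting the frequencies at $1$ and $N^{1/\gamma}$ gives $\|\na u\|_\infty\le C(1+\Omega\log N)$. The solution is smooth on $[0,t_0]$ for each $t_0<T$, and $\int_{t_0}^T\Omega\,dt\to0$ as $t_0\to T$. Therefore $M\la1$. Consequently, for $|s|\le T+2$,
\begin{equation}\label{flow}
|\na_aY|+|(\na_aY)^{-1}|\la1,\qquad |b_0(a)|\la|b(t,Y(t,s,a))|\la|b_0(a)| .
\end{equation}

By \eqref{vort}, $(D_t\mp\pa_b)(\omega\pm j)=\pm Q$. For $2\le r<\infty$ the Calder\'on--Zygmund inequality gives $\|Q\|_r\le C_r\|\na u\|_\infty\|j\|_r$. Hence $\|\na z\|_r\le C_rM^{C_r}\la1$, and also $\|\na^2\pi\|_r\la1$ by \eqref{press}. If $f$ is $\na z$ or $\na^2\pi$, Lemma \ref{bern} now gives
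\[
\|f\|_\infty\le C\|f\|_r+C\sum_{k\ge0}\min\big\{2^{2k/r}\|f\|_r,\ 2^{-k\gamma}N^2\big\}\la N^{4/(r\gamma)} .
\]
Since $r$ is arbitrary and the energy is conserved,
\begin{equation}\label{lip}
\|z\|_\infty+\|\na z\|_\infty+\|\na^2\pi\|_\infty\la1 .
\end{equation}

\medskip
{\bf Step 2.} Derivatives along the field lines in $L^2$.
\smallskip

Put $\cN_m=\|u\|_{(m)}+\|b-\bar b\|_{(m)}$. We claim that
\begin{equation}\label{tan}
\cN_m\la1\qquad\text{for every } m\ge0 .
\end{equation}
The flow of $b(t)$ has Lipschitz constant at most $CM^2$ for $|s|\le2$. So Proposition \ref{A1} yields, for $f,g\in H^\infty$ and $l+l'=n$,
\begin{equation}\label{br}
\|\{\pa_b^lf,\pa_b^{l'}g\}\|_{\Hm}\la\|f\|_{(n)}\|\na g\|_\infty+\|\na f\|_\infty\|g\|_{(n)} .
\end{equation}
Because $\dv b=0$, the operator $\pa_b$ obeys the Leibniz rule on brackets. Moreover $\pa_bx_i=b_i$ and
\[
\curl V=\{V_1,x_1\}+\{V_2,x_2\},\qquad \dv V=\{V_1,x_2\}-\{V_2,x_1\} .
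\]
Hence the commutators $[\pa_b^m,\curl]V$ and $[\pa_b^m,\dv]V$ are linear combinations of the brackets $\{\pa_b^{m-l}V_i,\pa_b^{l-1}b_k\}$ with $1\le l\le m$. These contain only $m-1$ derivatives $\pa_b$. By \eqref{br} and \eqref{lip},
\begin{equation}\label{comm}
\|[\pa_b^m,\curl]V\|_{\Hm}+\|[\pa_b^m,\dv]V\|_{\Hm}\la\|V\|_{(m-1)}+\|\na V\|_\infty\cN_{m-1} .
\end{equation}

Let $G=\na\pi$. Then $\curl G=0$, while \eqref{press} and \eqref{br} give $\|\pa_b^m\dv G\|_{\Hm}\la\cN_m$. Recall that $\|V\|_2^2=\|\dv V\|_{\Hm}^2+\|\curl V\|_{\Hm}^2$. Induction on $m$, using \eqref{comm} and \eqref{lip}, gives $\|G\|_{(m)}\la\cN_m$. A second application of \eqref{comm} gives, for $m\ge1$,
\[
\|\curl\pa_b^mG\|_{\Hm}+\|\dv\pa_b^mu\|_{\Hm}\la\cN_{m-1} .
\]

Now apply $\pa_b^m$ to \eqref{mhd}. It commutes with $D_t$. Splitting both factors below into gradient and solenoidal parts, we find
\begin{align*}
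\frac12\frac d{dt}\big(\|\pa_b^mu\|_2^2+\|\pa_b^mb\|_2^2\big)
&=-\int\pa_b^mu\cdot\pa_b^mG\\
&\le\|\dv\pa_b^mu\|_{\Hm}\|\pa_b^mG\|_2+\|\pa_b^mu\|_2\|\curl\pa_b^mG\|_{\Hm}\\
&\la\cN_{m-1}\cN_m .
\end{align*}
If $\cN_{m-1}\la1$, the square root of one plus this energy has time derivative $\la1$. Since $\cN_0\le C$, \eqref{tan} follows by induction.

\medskip
{\bf Step 3.} A Lipschitz bound for $\pa_bz$.
\smallskip

Fix $t$, and let $f(s,a)=(u,b-\bar b)(t,Y(t,s,a))$ for $|s|\le1$. Gronwall's lemma applied to $\pa_t\na X=(\na u\circ X)\na X$ gives $[\na X]_{\gamma,\R^2}\la N$. Hence $\|\na_af\|_\infty\la1$ and $[\na_af]_{\gamma,\R^2}\la N$. By \eqref{lift} and \eqref{tan}, $\|\pa_s^mf(s)\|_2\la1$. For $k\ge0$, with $\Delta_k$ acting in $a$, it follows that
\[
\|\Delta_k\na_af\|_\infty\la\min\{1,N2^{-k\gamma}\},\qquad \|\pa_s^m\Delta_k\na_af\|_\infty\la2^{2k} .
\]
Apply Lemma \ref{lk} in $s$ and sum over $k$. For every $m\ge200$,
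\[
\|\pa_s\na_af\|_\infty\la1+\sum_{k\ge0}2^{2k/m}\min\{1,N2^{-k\gamma}\}^{1-1/m}\la N^{160/m} .
\]
The term $1$ accounts for $S_0\pa_s\na_af$. Since $m$ is arbitrary, \eqref{lift} and \eqref{flow} give
\begin{equation}\label{lipb}
\|\na\pa_bz\|_\infty\la1 .
\end{equation}

\medskip
{\bf Step 4.} Regularity at scales smaller than $|b|$.
\smallskip

We prove that, whenever $b(t,x)\ne0$,
\begin{equation}\label{hold}
|\na z(t,x)-\na z(t,\tilde x)|\la\kappa^{1/2},\qquad \kappa=\frac{|x-\tilde x|}{|b(t,x)|} .
\end{equation}
If $b(t,\tilde x)=0$, then $1\la\kappa$. In that case, and also when $\kappa\ge1$, \eqref{hold} follows from \eqref{lip}. We assume that neither case occurs.

Where $b\ne0$, use the frame $e_1=b/|b|$, $e_2=e_1^\perp$ and set
\[
\alpha_i=\frac{e_i\cdot\pa_bu}{|b|},\qquad \beta_i=\frac{e_i\cdot\pa_bb}{|b|} .
\]
Then $\alpha_1=D_t\log|b|$ and $\beta_1=\pa_b\log|b|$. In this frame
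\begin{equation}\label{frame}
\na u=\begin{pmatrix}\alpha_1&\alpha_2-\omega\\ \alpha_2&-\alpha_1\end{pmatrix},\qquad
\na b=\begin{pmatrix}\beta_1&\beta_2-j\\ \beta_2&-\beta_1\end{pmatrix},
\end{equation}
so that
\[
Q=2\alpha_1j-2\beta_1\omega+4(\alpha_2\beta_1-\alpha_1\beta_2).
\]
We have $|\pa_bz|\la|b|$. By \eqref{lip} and \eqref{lipb}, each of the functions $g=e_i,\alpha_i,\beta_i$ therefore satisfies
\begin{equation}\label{coef}
|g|\la1,\qquad |g(x')-g(x'')|\la\frac{|x'-x''|}{|b(x')|}
\end{equation}
at points where $b\neq0$.

Write $x=X(t,a)$ and $\tilde x=X(t,\tilde a)$. Consider the trapezoid $0\le\tau\le t$, $|s|\le1+t-\tau$. On it, evaluate functions at $(\tau,Y(\tau,s,a))$, and put a tilde on their values at $(\tau,Y(\tau,s,\tilde a))$. Let $W=\omega-\tilde\omega$ and $I=j-\tilde j$. By \eqref{vort}, \eqref{lift}, \eqref{flow} and \eqref{coef},
\[
W_\tau=I_s,\qquad I_\tau=W_s+2\alpha_1I-2\beta_1W+f,\qquad |f|\la\kappa .
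\]
The weight $|b|^{-2}$ removes $\beta_1$ from the energy identity:
\[
\pa_\tau\frac{W^2+I^2}{2|b|^2}=\pa_s\frac{WI}{|b|^2}+\frac{\alpha_1(I^2-W^2)+If}{|b|^2} .
\]
Set
\[
e(\tau)=|b_0(a)|^2\int_{|s|\le1+t-\tau}\frac{W^2+I^2}{|b|^2}\,ds .
\]
The lateral fluxes have a favourable sign because $2|WI|\le W^2+I^2$. Also $|\alpha_1|\le\|\na u\|_\infty$. Thus
\[
e'-2\|\na u\|_\infty e\la\kappa\,e^{1/2},\qquad e(0)\le C|a-\tilde a|^2\la\kappa^2 .
\]
Since $M\la1$, we obtain $\|(W,I)(t)\|_{L^2(-1,1)}\la\kappa$.

Next, $|W_s|+|I_s|\la1$ by \eqref{lip} and \eqref{lipb}. Averaging over $|s|\le\kappa^{1/2}$ gives
\[
|W(t,0)|+|I(t,0)|\la\kappa^{3/4}+\kappa^{1/2}.
\]
Together with \eqref{frame} and \eqref{coef}, this proves \eqref{hold}. Since the kernel of $\Delta_k$ has mean zero, it follows that
\begin{equation}\label{far}
|\Delta_k\na z(t,x)|\la\big(2^k|b(t,x)|\big)^{-1/2} .
\end{equation}

\medskip
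{\bf Step 5.} A weighted energy inequality.
\smallskip

Fix a label $a$ and a scale $0<\rho\le1$. Put
\[
\xi=X(t,a),\qquad y=x-\xi,\qquad \ay=(\rho^2+|y|^2)^{1/2},\qquad w=\ay^{-9/2} .
\]
Affine fields belong to $L^2(w\,dx)$. Write
\[
u=u_*+Ay+v,\qquad b=b_*+By+h,
\]
where $v$ and $h$ are orthogonal in $L^2(w\,dx)$ to all affine fields. Explicitly,
\begin{equation}\label{proj}
u_*=\frac{\int wu}{\int w},\qquad A=\frac{2\int w\,u\otimes y}{\int w|y|^2},
\end{equation}
and similarly for $b_*$ and $B$. Since $wy$ is a gradient, $A$ and $B$ have trace zero. Thus $\dv v=\dv h=0$. Define
\[
\cE=\int w\,(|v|^2+|h|^2),\qquad \Gamma=1+\Omega\log(e+\cE) .
\]
We claim that there is a constant $C_0$, independent of $a$ and $\rho$, such that
\begin{equation}\label{key}
\cE'\le C_0\Big(\Gamma+|B|+\frac{|b_*|}{\rho}\Big)\cE,\qquad \cE(0)\le C_0 .
\end{equation}
The bound at $t=0$ follows by comparing $z_0$ with its first-order Taylor polynomial at $a$, since $\int|y|^{-9/2}\min\{|y|^4,|y|^2\}\,dy<\infty$.

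We first estimate $v$. The Cauchy--Schwarz inequality gives, for all $k\in\Z$,
\begin{equation}\label{cs}
|\na S_ku(\xi)-A|+|\na S_kb(\xi)-B|+|\Delta_k\na z(\xi)|\le C2^{2k}(\rho+2^{-k})^{9/4}\cE^{1/2} .
\end{equation}
When $2^{-k}\ge\rho$, the right side is at most $C2^{-k/4}\cE^{1/2}$. Let $k_*$ be the least integer with $2^{k_*}\ge(e+\cE)^2$. For $k\le k_*$, Lemma \ref{bern} gives $|\na S_ku(\xi)|\le C\Gamma$. If $k>k_*$ and $2^{-k}\ge\rho$, then \eqref{cs} gives $|\na S_ku(\xi)-\na S_{k_*}u(\xi)|\le C$. So $|\na S_ku(\xi)|\le C\Gamma$ whenever $2^{-k}\ge\rho$. Lemma \ref{bern} also gives
\[
\|\na^2S_ku\|_\infty\le C2^k\Omega,\qquad [u-S_ku]_{1/2,\R^2}\le C2^{-k/2}\Omega .
\]
Choosing $R\le2^{-k}<2R$, we find $[u]_{1/2,D(\xi,R)}\le C\Gamma R^{1/2}$ for every $R\ge\rho$. With \eqref{proj}, this yields
\begin{equation}\label{vb}
|u-u(\xi)|+|v|\le C\Gamma\ay,\qquad |A|\le C\Gamma,\qquad [v]_{1/2,D(\xi,R)}\le C\Gamma R^{1/2}\quad(R\ge\rho).
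\end{equation}

Now differentiate $\cE$. All affine terms drop out by orthogonality, and integration by parts gives
\begin{align*}
\tfrac12\cE'={}&\tfrac12\int(u-u(\xi))\cdot\na w\,(|v|^2+|h|^2)-\int(b\cdot\na w)\,v\cdot h\\
&+\int w\big(v\cdot(Bh-Av)+h\cdot(Ah-Bv)\big)-\int wv\cdot\na\pi .
\end{align*}
We have $|\na w|\le Cw/\ay$. In the second integral we write $b=b_*+By+h$, and in the cubic term we use the pointwise bound on $v$:
\[
|b\cdot\na w|\,|v|\,|h|\le Cw\Big(\frac{|b_*|}\rho+|B|\Big)|v||h|+C\Gamma w|h|^2 .
\]
Hence the first three integrals are bounded as required in \eqref{key}.

For the pressure, let $\Theta=\na\Delta^{-1}\dv(wv)$. The moments of $wv$ vanish up to order one. Those of $g=\dv(wv)=v\cdot\na w$ therefore vanish up to order two. By \eqref{vb}, the function $g/(C\Gamma)$ satisfies the hypotheses of Proposition \ref{A2}(b). That proposition gives
\begin{equation}\label{theta}
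\int\frac{|\Theta|^2}w\le C\cE,\qquad |\na\Theta|\le C\Gamma w .
\end{equation}
In particular $\Theta=O(|y|^{-7/2})$ at infinity, which justifies the integrations by parts below. Also $\hat\Theta(\eta)=o(|\eta|)$ at the origin, because $\widehat{wv}$ has this property. Thus $\Theta$ integrates to zero against affine fields. Since $\Theta$ is the gradient part of $wv$, the momentum equation gives
\[
\int wv\cdot\na\pi=\int\Theta\cdot\na\pi=\int\na\Theta:(u\otimes u-b\otimes b) .
\]
Let $\ell=u_*+Ay$. Then $\int\na\Theta:\ell\otimes\ell=-\int\Theta\cdot A\ell=0$. The matrix $\na\Theta$ is symmetric and $\dv v=0$, so each of the two mixed terms equals $-\int\Theta\cdot Av$. The same computation applies to $b$. Therefore
\[
\int wv\cdot\na\pi=\int\na\Theta:(v\otimes v-h\otimes h)-2\int\Theta\cdot(Av-Bh) .
\]
By \eqref{vb} and \eqref{theta}, this is $O((\Gamma+|B|)\cE)$. This proves \eqref{key}.

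\medskip
{\bf Step 6.} Estimates where the magnetic field is small.
\smallskip

{\it Zeros of $b_0$.} Let $a\in\cZ(0)$. A trace-free $2\times2$ matrix $\na b$ satisfies $|\na b|^2=j^2-2\det\na b$ in the Frobenius norm. By \eqref{null}, $\det\na b(t,\xi)$ is constant in time. Hence $|\na b(t,\xi)|\le|j(t,\xi)|+C$.

The solution is smooth on $[0,t_1]$ and $b(t,\xi)=0$. So by \eqref{proj}, for all sufficiently small $\rho$, depending on $t_1$,
\[
|B-\na b(\xi)|+\frac{|b_*|}\rho\le1,\qquad |S_kj(\xi)-j(\xi)|\le1\quad\text{when } 2^{-k}\le\rho .
\]
It follows that $|j(\xi)-S_{k_*}j(\xi)|\le C$: directly if $2^{-k_*}\le\rho$, and by \eqref{cs} otherwise. Thus $|j(\xi)|\le C+k_*\sup_k|\Delta_kj(\xi)|$. Whichever of its two terms attains the minimum in the definition of $J$, we get
\[
|B|\le C+CJ\log(e+\cE).
\]
Now \eqref{key} implies
\[
\frac d{dt}\log(e+\cE)\le C(1+\Omega+J)\log(e+\cE).
\]
Hence $\cE\le C$ and $|B|\le C(1+J)$. Given $k\ge0$, take $\rho\le2^{-k}$ and use \eqref{cs}. We obtain
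\begin{equation}\label{atnull}
|\na S_kb(t,X(t,a))|\le C_1(1+J(t))\qquad(a\in\cZ(0),\ k\ge0,\ t<T),
\end{equation}
where $C_1$ is independent of $a$, $k$ and $t$.

{\it Small values of $b_0$.} For every $k\ge0$ there is $\delta_k>0$ such that
\begin{equation}\label{near}
|\na S_kb(t,X(t,a))|\le C_1(1+J(t))+1\qquad(|b_0(a)|\le\delta_k,\ t<T).
\end{equation}
To see this, note that $u(t)$ is log-Lipschitz with constant $C(1+\Omega(t))$. By Osgood's lemma, the maps $X(t)$ and $X(t)^{-1}$, $t<T$, have a common modulus of continuity. Also, for fixed $k$, the field $\na S_kb(t)$ is Lipschitz uniformly in $t$, by conservation of energy.

Suppose that \eqref{near} fails at points $(t_n,a_n)$ with $b_0(a_n)\to0$. If a subsequence of $a_n$ converges, its limit lies in $\cZ(0)$, and the two uniform bounds just stated contradict \eqref{atnull}. Otherwise $|a_n|\to\infty$, which forces $\bar b=0$. Write $b_0=\na^\perp\psi_0$ and $x_n=X(t_n,a_n)$. By \eqref{cauchy}, the field $b(t_n,x_n+\cdot)$ has the stream function
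\[
\psi_0\big(X(t_n)^{-1}(x_n+\cdot)\big)-\psi_0(a_n).
\]
This tends to zero locally uniformly, because of the common modulus of continuity and because $b_0$ vanishes at infinity. The fields $b(t_n,x_n+\cdot)$ are bounded in $L^2$, so they tend weakly to zero. Hence $\na S_kb(t_n,x_n)\to0$, again a contradiction.

{\it A uniform bound for $\cE$.} By Gronwall's lemma for $\log(e+\cE)$, there is $K\ge C_0$ such that the inequalities
\begin{equation}\label{ode}
\cE'\le C_0\big(\Gamma+C_1(1+J)+3\big)\cE,\qquad \cE(0)\le C_0,
\end{equation}
imply $\cE\le K$ on any interval $[0,t']\subset[0,T)$ where they hold. We claim that, if $N$ is large enough,
\begin{equation}\label{small}
2M|b_0(a)|\le\rho\le N^{-1/2}\quad\Longrightarrow\quad \cE\le K\ \text{ on } [0,t_1].
\end{equation}
Fix $k\ge0$ so large that the right side of \eqref{cs} is at most $1$ when $\cE\le2K$ and $\rho\le2^{-k}$. For large $N$ we have $\rho\le2^{-k}$ and $|b_0(a)|\le\delta_k$. As long as $\cE\le2K$, estimate \eqref{near} then gives
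\[
|B|\le C_1(1+J)+2 .
\]
Next, $b_*=b(\xi)-h(\xi)$, and $|b(\xi)|\le M|b_0(a)|\le\rho/2$. By \eqref{proj} and \eqref{lip}, $\Lambda:=1+\|\na h\|_\infty\la1$. If $|h(\xi)|>\rho/2$, then $|h|\ge\rho/4$ on $D(\xi,\rho/(4\Lambda))$, and therefore
\[
\cE\ge c\rho^{-1/2}\Lambda^{-2}\ge cN^{1/4}\Lambda^{-2}>2K
\]
for large $N$. So $|b_*|\le\rho$ as long as $\cE\le2K$. On that time interval \eqref{key} implies \eqref{ode}, and hence $\cE\le K$. The claim \eqref{small} follows by continuity.

\medskip
{\bf Step 7.} Conclusion.
\smallskip

We may assume that $N$ is large enough for \eqref{small} to hold and that $2M^2\le N^{1/40}$. Let $x=X(t,a)$ and $\lambda=2^k\ge1$. There are three cases.

If $\lambda\le N$, then \eqref{lip} gives $|\Delta_k\na z(t,x)|\la1\le N^\gamma\lambda^{-\gamma}$.

If $\lambda>N$ and $|b(t,x)|\ge\lambda^{-39/40}$, then \eqref{far} gives $|\Delta_k\na z(t,x)|\la\lambda^{-1/80}=\lambda^{-\gamma}$.

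If $\lambda>N$ and $|b(t,x)|<\lambda^{-39/40}$, take $\rho=\lambda^{-19/20}$. Then
\[
2M|b_0(a)|\le2M^2\lambda^{-39/40}\le\rho\le N^{-1/2}.
\]
By \eqref{small} and \eqref{cs},
\[
|\Delta_k\na z(t,x)|\le C\lambda^2\rho^{9/4}=C\lambda^{-11/80}\le C\lambda^{-\gamma} .
\]

Taking the supremum over $t\le t_1$, $x$ and $k\ge0$, we obtain $N\la N^\gamma$. In particular $N\le CN^{1/2}$, so $N$ is bounded independently of $t_1$. Therefore $\na z$ is bounded on $[0,T)\times\R^2$ and the solution extends beyond $T$. Theorem \ref{main} is proved. \hfill$\square$

\section{Appendix}

We prove here the two estimates used in Steps 2 and 5. The point of the first is that the spatial gradient always falls on the factor measured in $L^\infty$.

\begin{Proposition}\label{A1}
Let $b\in\bar b+H^\infty$ be divergence free. Suppose that its flow $\Psi_s$ has Lipschitz constant at most $L$ for $|s|\le2$. Then, for $f,g\in H^\infty$ and integers $l,l'\ge0$ with $l+l'=n$,
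\[
\|\{\pa_b^lf,\pa_b^{l'}g\}\|_{\Hm}\le C_nL^2\big(\|f\|_{(n)}\|\na g\|_\infty+\|\na f\|_\infty\|g\|_{(n)}\big).
\]
\end{Proposition}

\noindent{\it Proof.} We use the identities $\{f,g\}=\curl(f\na g)=-\curl(g\na f)$. They settle the case $n=0$. For $n\ge1$, choose $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
\[
F(s,x)=\zeta(s)f(\Psi_s(x)),\qquad G(s,x)=\zeta(s)g(\Psi_s(x)).
\]
The symbols
\[
\sigma_1=\frac{\xi^{n+l}\eta^{l'}}{\xi^{2n}+\eta^{2n}},\qquad \sigma_2=\frac{\xi^l\eta^{n+l'}}{\xi^{2n}+\eta^{2n}}
\]
satisfy the hypotheses of Lemma \ref{cm}, and $\xi^l\eta^{l'}=\xi^n\sigma_1+\eta^n\sigma_2$. Let $T_{\sigma_i}$ act in $s$ for each fixed $x$. Then
\[
\{\pa_s^lF,\pa_s^{l'}G\}=\curl V,\qquad V=T_{\sigma_1}(\pa_s^nF,\na G)-T_{\sigma_2}(\na F,\pa_s^nG).
\]
Apply Lemma \ref{cm} for each $x$ and integrate in $x$. Since $\Psi_s$ preserves area,
\[
\|V\|_{L^2(ds\,dx)}\le C_nL\big(\|f\|_{(n)}\|\na g\|_\infty+\|\na f\|_\infty\|g\|_{(n)}\big).
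\]
Hence $\|V(s)\|_2$ obeys the same bound for some $s\in(-1,1)$. For this $s$,
\[
\curl V(s)=\{\pa_b^lf,\pa_b^{l'}g\}\circ\Psi_s .
\]
Composition with $\Psi_{-s}$ has norm at most $L$ on $\Hm$, by duality with $\dot H^1$. This gives the result. \hfill$\square$

\begin{Proposition}\label{A2}
Let $\cR=\pa_i\pa_k\Delta^{-1}$, $\ay=(\rho^2+|y|^2)^{1/2}$ and $w=\ay^{-9/2}$. The following hold with constants independent of $\rho>0$.

{\rm(a)} If $\int|f|^2/w<\infty$ and the moments of $f$ vanish up to order one, then
\[
\int\frac{|\cR f|^2}w\le C\int\frac{|f|^2}w .
\]

{\rm(b)} Suppose that the moments of $f$ vanish up to order two and that, for all $y$,
\[
|f(y)|\le w(y),\qquad [f]_{1/2,D(y,\ay/2)}\le w(y)\ay^{-1/2}.
\]
Then $|\cR f|\le Cw$.
\end{Proposition}

\noindent{\it Proof.} By scaling we may take $\rho=1$. Up to a multiple of the identity, $\cR$ is a principal value convolution. Its kernel $\mathcal K$ is smooth away from the origin, homogeneous of degree $-2$, and has mean zero on circles.

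Put $U_0=\{|y|<1\}$ and $f_0=f$. For $n\ge1$ put
\[
U_n=\{2^{n-1}\le|y|<2^n\},\qquad f_n=f\,\mathbf 1_{\{|y|\ge2^{n-3}\}}.
\]
Suppose that the moments of $f$ vanish up to order $\nu$. For $y\in U_n$ with $n\ge1$, we may subtract from $\mathcal K(y-y')$ its Taylor polynomial of degree $\nu$ at $y'=0$. This gives
\begin{equation}\label{taylor}
|\cR f(y)-\cR f_n(y)|\le C2^{-n(2+\nu)}\int|y'|^\nu\min\{1,2^{-n}|y'|\}\,|f(y')|\,dy' .
\end{equation}
For $n=0$ the left side is zero.

For (a), take $\nu=1$ and put $c_l=2^{9l/4}\|f\|_{L^2(U_l)}$. Use the $L^2$ boundedness of $\cR$ for $f_n$, and the Cauchy--Schwarz inequality on each $U_l$ in \eqref{taylor}. We get
\begin{align*}
2^{9n/4}\|\cR f\|_{L^2(U_n)}
&\le C\sum_{l\ge n-3}2^{9(n-l)/4}c_l+C\sum_{l\ge0}2^{(n-l)/4}\min\{1,2^{l-n}\}c_l\\
&\le C\sum_{l\ge0}2^{-|n-l|/4}c_l .
\end{align*}
Young's inequality for sequences proves (a).

For (b), take $\nu=2$. The bound $|f|\le w$ shows that the right side of \eqref{taylor} is at most $C2^{-9n/2}$. It remains to estimate $\cR f_n(y)$ for $y\in U_n$. On $D(y,\ay/2)$ we have $f_n=f$. The H\"older bound and the cancellation of $\mathcal K$ show that this disc contributes at most $Cw(y)$. Its complement contributes at most $C2^{-2n}\|f_n\|_1\le C2^{-9n/2}$. This proves (b). \hfill$\square$

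\end{document}
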